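\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\begin{center}
{\Large\bf Gaussian fluctuations of non-Hermitian matrix\\[2pt]
ensembles from a single covariance estimate}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract.}
Nourdin and Peccati proved a multidimensional central limit theorem for the
traces of powers of a random matrix with real i.i.d.\ entries, with an error
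of order $N^{-1/4}$ on smooth test functions. We give a short, self-contained
proof, which yields the optimal order $N^{-1/2}$. It uses Taylor's formula,
Gaussian integration by parts and one elementary count of pairs of closed
walks. The key observation is that two cycles through a common vertex form a
closed walk with a repeated vertex. Because of this, the estimate showing that
such walks are negligible also shows that the rest of the trace is
asymptotically Gaussian. We also correct one detail of the original statement:
the constant cannot depend on the entries through their third absolute moment
alone.}

\section{Introduction}

\subsection{Overview and main results}

In \cite[Theorem 1.1]{NP}, Nourdin and Peccati derived a quantitative central
limit theorem (CLT) for the spectral moments of a non-Hermitian random matrix
from the universality of the Gaussian Wiener chaos. Our purpose is to prove
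their theorem directly, without using any general result on normal
approximation.

Let $X$ be a real random variable with $E(X)=0$ and $E(X^2)=1$, and let
$X_{ij}$, $i,j\geq1$, be independent copies of $X$. For $N\geq2$ and $k\geq1$,
set
\[
X_N=\big(N^{-1/2}X_{ij}\big)_{1\leq i,j\leq N},\qquad
T_k=\Tr(X_N^k)-E[\Tr(X_N^k)],\qquad \sigma_k=\sqrt{\Var(T_k)}.
\]
We read $T_k/\sigma_k$ as $0$ if $\sigma_k=0$. Let $Z_1,Z_2,\ldots$ be
independent centered Gaussian random variables with $E(Z_k^2)=k$, independent
of the $X_{ij}$.

\begin{theorem}\label{main}
Fix integers $1\leq k_1<\cdots<k_m$, put $K=\max(k_m,2)$, and assume that
$\mu=E(X^{2K})$ is finite.
\begin{itemize}
\item[\rm(i)] The vector $(T_{k_1},\ldots,T_{k_m})$ converges in law to
$(Z_{k_1},\ldots,Z_{k_m})$ as $N\to\infty$.
\item[\rm(ii)] There is a constant $C=C(K,\mu)$ with the following property.
For every $N\geq2$, and every thrice differentiable $\varphi:\R^m\to\R$ whose
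partial derivatives of orders one to three are bounded by $B$,
\begin{equation}\label{bound}
\left|E\,\varphi\Big(\frac{T_{k_1}}{\sigma_{k_1}},\ldots,
\frac{T_{k_m}}{\sigma_{k_m}}\Big)
-E\,\varphi\Big(\frac{Z_{k_1}}{\sqrt{k_1}},\ldots,
\frac{Z_{k_m}}{\sqrt{k_m}}\Big)\right|\leq C\,B\,N^{-1/2}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The theorem in \cite{NP} assumes that all moments of $X$ are finite, and
has $N^{-1/4}$ in place of $N^{-1/2}$. Its authors remark that $2K$ moments
suffice, and that the entries need not be identically distributed. The proof
below covers both extensions: it only uses that the $X_{ij}$ are independent,
centered, of unit variance, and satisfy $E(X_{ij}^{2K})\leq\mu$.

\item The constant in \cite{NP} is written $C(\beta,B,m,k_1,\ldots,k_m)$, with
$\beta=E|X|^3$. For $k_m=1$, such a bound is Lindeberg's classical estimate for
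i.i.d.\ sums. For every $k_m\geq2$, a bound that is uniform over all laws with
a given $\beta$ is \emph{false}; see Proposition~\ref{counter}. The constant
must therefore be allowed to depend on higher moments, as it does in the proof
given in \cite[Section 4]{NP}. On the other hand, as soon as
$N\geq C(K,\mu)^4$, our estimate gives the bound $BN^{-1/4}$, which involves no
moment at all.

\item The order $N^{-1/2}$ cannot be improved in general. Indeed,
$\sigma_1=1$ and $E\sin Z_1=0$, whereas an expansion of the characteristic
function of $X$ gives
\[
E\sin T_1=\operatorname{Im}\big[(Ee^{iX/\sqrt N})^N\big]
=-\tfrac16e^{-1/2}E(X^3)\,N^{-1/2}+O(N^{-1}).
\]
\end{enumerate}
\end{remark}

\subsection{Discussion}

We now describe the closest earlier arguments, and what we borrow from them.

\medskip
{\bf 1.} The proof in \cite{NP} has two separate parts. The terms of the trace
with no repeated entry are handled through the universality principle of
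\cite{NPR}, the fourth moment theorem and its multidimensional version, and
estimates on contractions. These results rest in turn on Malliavin calculus,
Stein's method and an invariance principle for multilinear polynomials. The
other terms are handled by a case analysis of partitions and diagrams. Here,
Lemma~\ref{tool} is the only combinatorial input for both parts, and none of
the quoted theorems is needed.

\medskip
{\bf 2.} The simplest proof of the qualitative CLT that we know is due to
Bordenave, Chafa\"{\i} and Garc\'{\i}a-Zelada \cite[Lemmas 3.4 and 3.5]{BCG},
who were inspired by Janson and Nowicki \cite{JN}. They work with bounded
entries, isolate the terms of the trace with distinct indices, and compute the
limits of the joint moments of all orders. We use their decomposition, and the
count of outgoing edges in Lemma~\ref{tool} is a two-walk version of theirs.
Their method of moments does not give a bound such as (\ref{bound}). We show
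that the two-walk count is enough on its own, and that it gives the rate as
well.

\medskip
{\bf 3.} Other quantitative proofs exist for special ensembles. Chatterjee
\cite{Cha} treats entries that are smooth functions of Gaussian variables.
Krokowski, Reichenbachs and Th\"ale \cite{KRT} treat symmetric Bernoulli
entries by discrete Malliavin calculus. Meckes and Meckes \cite{MM} obtain the
rate $N^{-1}$ for rotationally invariant ensembles, which include the Gaussian
one. For general entries, one could also approach the leading part of the trace
through the quantitative de Jong theorem of D\"obler and Peccati \cite{DP}.
That route requires the general theorem, a computation of fourth moments, and
still an estimate of the remainder. For CLTs concerning non-polynomial linear
statistics, which we do not consider, see \cite{RS,CES}.

\medskip
{\bf 4.} Our analytic tools are standard. The leave-one-out Taylor expansion
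goes back to Stein \cite{Stein}; in the language of \cite{CR,FR}, it is a Stein
coupling. Stein's method gives the order $N^{-1/2}$ for related statistics of
dense random graphs in \cite{FR,KR}. The interpolation that we use is
Slepian's; see \cite{Rol} for its combination with Stein couplings. The step
that we have not seen elsewhere is the gluing argument described next, which
reduces the error terms of Stein's expansion to the estimate already needed for
the remainder.

\subsection{Proof of Theorem \ref{main}: the strategy}\label{strategy}

Put $[N]=\{1,\ldots,N\}$. We regard $\bi=(i_1,\ldots,i_n)\in[N]^n$ as a closed
\emph{walk} of length $n$ starting at the vertex $i_1$. Its $a$th step uses the
directed edge $(i_a,i_{a+1})$, where $i_{n+1}=i_1$, and its weight is
$X_\bi=X_{i_1i_2}X_{i_2i_3}\cdots X_{i_ni_1}$. The walk is \emph{simple} if
$i_1,\ldots,i_n$ are distinct. We have
\[
\Tr(X_N^k)=N^{-k/2}\sum_{\bi\in[N]^k}X_\bi=S_k+R_k,
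\]
where $S_k$ collects the simple walks and $R_k$ the others. We sort the simple
walks by their starting vertex:
\[
S_k=\sum_{v=1}^NY_{v,k},\qquad
Y_{v,k}=N^{-k/2}\sum_{\substack{\bi\in[N]^k\text{ simple}\\ i_1=v}}X_\bi .
\]
Section \ref{sec:tool} shows that a normalized sum over any set of non-simple
walks has variance $O(N^{-1})$. This fact is used twice.

\medskip\noindent
{\bf I.} In Section \ref{sec:gauss}, we delete one vertex at a time. This shows
that $(S_1,\ldots,S_K)$ is nearly Gaussian, provided that the $Y_{v,k}$ are
small and the sums $\sum_vY_{v,k}Y_{v,l}$ are nearly constant. Two walks
starting at $v$ can be glued into one walk that visits $v$ twice. These sums
therefore run over non-simple walks, and both conditions follow.

\medskip\noindent
{\bf II.} In Section \ref{sec:rem}, we apply the same fact to $R_k$ and
conclude.

\medskip
From now on, $k$ and $l$ range over $[K]$, the letter $C$ denotes constants
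depending only on $K$ and $\mu$, and $\|\cdot\|_2$ is the norm of
$L^2(\Omega)$. Since $E(X^2)=1$, we have $1\leq E(X^{2k})\leq\mu$.

\section{Main tool: covariances of non-simple walks}\label{sec:tool}

\begin{lemma}\label{tool}
Let $A\subset[N]^n$ be a set of non-simple walks such that $E(X_\bi^2)\leq M$
for all $\bi\in A$. Then
\[
N^{-n}\sum_{\bi,\bj\in A}|\Cov(X_\bi,X_\bj)|\leq\frac{n^{2n}M}{N}.
\]
\end{lemma}

\begin{proof}
Let $\bi,\bj\in A$ satisfy $\Cov(X_\bi,X_\bj)\neq0$, and let $V$ be the set of
vertices visited by $\bi$ or $\bj$. The two walks have a common vertex, since
otherwise their weights are independent. Also, no edge is used by exactly one
of their $2n$ steps: the corresponding entry would be a centered factor
independent of all the others, and both $E(X_\bi X_\bj)$ and
$E(X_\bi)E(X_\bj)$ would vanish. Hence at least two steps leave each vertex of
$V$, and $|V|\leq n$.

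Suppose that $|V|=n$. Then exactly two steps leave each vertex, and they use
the same edge, so each vertex has only one successor. Starting from a common
vertex, the two walks thus follow the same route, and so they visit the same
vertices. Then $\bi$ visits all $n$ vertices of $V$, which is impossible
because $\bi$ is not simple.

Therefore $|V|\leq n-1$. There are at most $N^{n-1}n^{2n}$ such pairs
$(\bi,\bj)$: choose a list of $n-1$ vertices, and then pick each of the $2n$
coordinates from the list. Each covariance is at most $M$ in absolute value, by
the Cauchy--Schwarz inequality.
\end{proof}

\section{Gaussian fluctuations of the simple walks}\label{sec:gauss}

Write $S=(S_1,\ldots,S_K)$ and $Z=(Z_1,\ldots,Z_K)$.

\begin{prop}\label{gauss}
We have $E(S_k)=0$ and $|E(S_k^2)-k|\leq C/N$. If $\psi:\R^K\to\R$ is thrice
differentiable, with partial derivatives of orders one to three bounded by $B$,
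then
\[
|E\psi(S)-E\psi(Z)|\leq CBN^{-1/2}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: gluing two walks.}
A simple walk uses no edge twice, and is determined by its starting vertex and
its set of edges. The weights of the simple walks starting at $v$ are therefore
centered and orthonormal. Hence $E(S_k)=0$ and
\begin{equation}\label{mean}
E(Y_{v,k}Y_{v,l})=\delta_{kl}\,\frac{p_k}{N},\qquad\text{where}\quad
p_k=\prod_{a=1}^{k-1}\Big(1-\frac aN\Big),\quad |p_k-1|\leq\frac CN .
\end{equation}

If $\bi\in[N]^k$ and $\bj\in[N]^l$ are simple and $i_1=j_1$, then
$(i_1,\ldots,i_k,j_1,\ldots,j_l)$ is a non-simple walk of length $k+l$, with
weight $X_\bi X_\bj$. Distinct pairs $(\bi,\bj)$ give distinct walks. Moreover,
$E(X_\bi^2X_\bj^2)\leq(EX^4)^{(k+l)/2}\leq\mu^K$ by the Cauchy--Schwarz
inequality. Lemma~\ref{tool}, applied to the set of these glued walks, gives
\begin{equation}\label{glue}
\sum_{u,v=1}^N\big|\Cov(Y_{u,k}Y_{u,l},\,Y_{v,k}Y_{v,l})\big|\leq\frac CN .
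\end{equation}
Set $\Gamma_{kl}=\sum_vY_{v,k}Y_{v,l}$. It has mean $\delta_{kl}p_k$ by
(\ref{mean}), and variance at most $C/N$ by (\ref{glue}). Thus
\begin{equation}\label{gamma}
E|\Gamma_{kl}-\delta_{kl}|\leq CN^{-1/2}.
\end{equation}
Taking $l=k$ and keeping only the terms $u=v$ in (\ref{glue}), we also get
$\sum_vE(Y_{v,k}^4)=\sum_v\Var(Y_{v,k}^2)+p_k^2/N\leq C/N$. Consequently,
\begin{equation}\label{third}
\sum_vE|Y_{v,k}|^3\leq
\Big(\sum_vE(Y_{v,k}^2)\Big)^{1/2}\Big(\sum_vE(Y_{v,k}^4)\Big)^{1/2}
\leq CN^{-1/2}.
\end{equation}

\medskip\noindent
\emph{Step 2: deleting a vertex.}
The simple walks of length $l$ that visit $v$ are obtained, once each, by
taking the $l$ cyclic shifts of those that start at $v$. Shifts do not change
the weight. Hence
\[
S_l^{(v)}:=S_l-l\,Y_{v,l}
\]
is a sum over walks avoiding $v$, and the vector
$S^{(v)}=(S^{(v)}_1,\ldots,S^{(v)}_K)$ does not involve the $v$th row of the
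matrix. On the other hand, each monomial of $Y_{v,k}$ has exactly one factor
from that row. Integrating over the row, we obtain
\begin{equation}\label{delete}
E\big(Y_{v,k}\mid S^{(v)}\big)=0.
\end{equation}
In particular,
$E(S_k^2)=\sum_vE(Y_{v,k}S_k)=k\sum_vE(Y_{v,k}^2)=kp_k$, which proves the claim
on $E(S_k^2)$.

Now let $f:\R^K\to\R$ be twice differentiable, and suppose that $f$ and its
partial derivatives of orders one and two are bounded by $B$. By Taylor's
formula,
\[
f(S)=f(S^{(v)})+\sum_l l\,Y_{v,l}\,\partial_lf(S)+\rho_v,
\qquad|\rho_v|\leq CB\sum_lY_{v,l}^2 .
\]
Multiply by $Y_{v,k}$, take expectations and sum over $v$. The terms containing
$f(S^{(v)})$ vanish by (\ref{delete}), which leaves
\[
E[S_kf(S)]=\sum_l l\,E[\Gamma_{kl}\,\partial_lf(S)]+\sum_vE(Y_{v,k}\rho_v).
\]
Using (\ref{gamma}), (\ref{third}) and the inequality
$|x|y^2\leq|x|^3+|y|^3$, we deduce that
\begin{equation}\label{ibp}
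\big|E[S_kf(S)]-k\,E[\partial_kf(S)]\big|\leq CBN^{-1/2}.
\end{equation}

\medskip\noindent
\emph{Step 3: interpolation.}
For $0\leq\theta\leq\pi/2$, let $U_\theta=S\sin\theta+Z\cos\theta$. Since
$\psi$ has a bounded gradient,
\[
\frac{d}{d\theta}E\psi(U_\theta)=\sum_k\Big(
\cos\theta\,E[S_k\,\partial_k\psi(U_\theta)]
-\sin\theta\,E[Z_k\,\partial_k\psi(U_\theta)]\Big).
\]
Gaussian integration by parts, conditionally on $S$, gives
\[
E[Z_k\,\partial_k\psi(U_\theta)]=k\cos\theta\,E[\partial_k^2\psi(U_\theta)].
\]
Estimate (\ref{ibp}), applied conditionally on $Z$ to
$f(x)=(\partial_k\psi)(x\sin\theta+Z\cos\theta)$, gives
\[
\big|E[S_k\,\partial_k\psi(U_\theta)]
-k\sin\theta\,E[\partial_k^2\psi(U_\theta)]\big|\leq CBN^{-1/2}.
\]
The terms with second derivatives cancel, so
$|\frac{d}{d\theta}E\psi(U_\theta)|\leq CBN^{-1/2}$. Integrating over
$[0,\pi/2]$ finishes the proof.
\end{proof}

\section{The remainder and proof of Theorem \ref{main}}\label{sec:rem}

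\subsection{Proof of Theorem \ref{main}}

By H\"older's inequality, $E(X_\bi^2)\leq E(X^{2k})\leq\mu$ for every
$\bi\in[N]^k$. Since $T_k-S_k=R_k-E(R_k)$, Lemma~\ref{tool}, applied to all
non-simple walks of length $k$, gives
\begin{equation}\label{rem}
\|T_k-S_k\|_2\leq CN^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}-(i)]
Apply Proposition~\ref{gauss} to $\cos\langle t,\cdot\rangle$ and
$\sin\langle t,\cdot\rangle$, for $t\in\R^K$. The characteristic function of
$S$ converges to that of $Z$, so $S$ converges in law to $Z$. By (\ref{rem}),
so does $(T_1,\ldots,T_K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-(ii)]
From (\ref{rem}) and $|E(S_k^2)-k|\leq C/N$, we get
$|\sigma_k-\sqrt k|\leq CN^{-1/2}$. Therefore
\[
\Big\|\frac{T_k}{\sigma_k}-\frac{S_k}{\sqrt k}\Big\|_2
\leq\Big|1-\frac{\sigma_k}{\sqrt k}\Big|+\frac{\|T_k-S_k\|_2}{\sqrt k}
\leq CN^{-1/2}.
\]
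Replacing each $T_{k_j}/\sigma_{k_j}$ by $S_{k_j}/\sqrt{k_j}$ thus changes the
first expectation in (\ref{bound}) by at most $CBN^{-1/2}$. It remains to apply
Proposition~\ref{gauss} to
$\psi(x)=\varphi(x_{k_1}/\sqrt{k_1},\ldots,x_{k_m}/\sqrt{k_m})$.
\end{proof}

\subsection{The dependence of the constant on the law of $X$}

The next statement plays no role in the proof above. Applied with
$\varphi(x)=\cos x_m$, it shows that for $k_m\geq2$ no bound tending to zero can
hold in (\ref{bound}) uniformly over the laws with $E|X|^3=2$.

\begin{prop}\label{counter}
Fix $k\geq2$ and $N\geq2$. There is a family of bounded centered random
variables $X$, with $E(X^2)=1$ and $E|X|^3=2$, along which
\[
E\cos(T_k/\sigma_k)-E\cos(Z_k/\sqrt k)\longrightarrow1-e^{-1/2}.
\]
\end{prop}

\begin{proof}
Let $L>2$ and $q\in[0,L^{-2}]$. Take $X$ symmetric, with $|X|=L$ with
probability $q$ and $|X|=a$ otherwise, where $a\in[0,1]$ is determined by
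$E(X^2)=1$. As $q$ goes from $0$ to $L^{-2}$, the moment $E|X|^3$ moves
continuously from $1$ to $L$. Choose $q$ so that it equals $2$; then
$1\leq qL^3\leq2$.

Put $\tau=\Tr(X_N^k)$ and let $L\to\infty$. By symmetry, every monomial in the
entries has a non-negative expectation, so
\[
\|\tau\|_2^2\geq N^{-k}E(X^{2k})\geq N^{-k}L^{2k-3}\longrightarrow\infty .
\]
Outside an event of probability at most $N^2q$, we have $|X_{ij}|\leq1$ for all
$i,j\in[N]$, and hence $|\tau|\leq N^{k/2}$. By the Cauchy--Schwarz inequality,
\[
E|\tau|\leq N^{k/2}+N\sqrt q\,\|\tau\|_2=o(\|\tau\|_2).
\]
It follows that $\sigma_k/\|\tau\|_2\to1$ and $E|T_k|/\sigma_k\to0$. Thus
$E\cos(T_k/\sigma_k)\to1$, while $E\cos(Z_k/\sqrt k)=e^{-1/2}$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BCG} C. Bordenave, D. Chafa\"{\i} and D. Garc\'{\i}a-Zelada (2022).
Convergence of the spectral radius of a random matrix through its
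characteristic polynomial. {\it Probab. Theory Related Fields} {\bf 182}.
arXiv:2012.05602.

\bibitem{Cha} S. Chatterjee (2009). Fluctuations of eigenvalues and second
order Poincar\'e inequalities. {\it Probab. Theory Related Fields} {\bf 143},
1--40.

\bibitem{CR} L. H. Y. Chen and A. R\"ollin (2010). Stein couplings for normal
approximation. arXiv:1003.6039.

\bibitem{CES} G. Cipolloni, L. Erd\H{o}s and D. Schr\"oder (2021). Fluctuation
around the circular law for random matrices with real entries.
{\it Electron. J. Probab.} {\bf 26}. arXiv:2002.02438.

\bibitem{DP} C. D\"obler and G. Peccati (2017). Quantitative de Jong theorems
in any dimension. {\it Electron. J. Probab.} {\bf 22}. arXiv:1603.00804.

\bibitem{FR} X. Fang and A. R\"ollin (2015). Rates of convergence for
multivariate normal approximation with applications to dense graphs and doubly
indexed permutation statistics. {\it Bernoulli} {\bf 21}. arXiv:1206.6586.

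\bibitem{JN} S. Janson and K. Nowicki (1991). The asymptotic distributions of
generalized $U$-statistics with applications to random graphs.
{\it Probab. Theory Related Fields} {\bf 90}, 341--375.

\bibitem{KR} G. Kaur and A. R\"ollin (2021). Higher-order fluctuations in dense
random graph models. {\it Electron. J. Probab.} {\bf 26}. arXiv:2006.15805.

\bibitem{KRT} K. Krokowski, A. Reichenbachs and C. Th\"ale (2016).
Berry--Esseen bounds and multivariate limit theorems for functionals of
Rademacher sequences. {\it Ann. Inst. H. Poincar\'e Probab. Statist.}
{\bf 52}. arXiv:1404.0962.

\bibitem{MM} E. S. Meckes and M. W. Meckes (2019). Fluctuations of the spectrum
in rotationally invariant random matrix ensembles. arXiv:1912.11518.

\bibitem{NP} I. Nourdin and G. Peccati (2009). Universal Gaussian fluctuations
of non-Hermitian matrix ensembles. arXiv:0908.0391. Extended version:
{\it ALEA} {\bf 7} (2010), 341--375.

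\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert (2010). Invariance
principles for homogeneous sums: universality of Gaussian Wiener chaos.
{\it Ann. Probab.} {\bf 38}. arXiv:0904.1153.

\bibitem{RS} B. Rider and J. W. Silverstein (2006). Gaussian fluctuations for
non-Hermitian random matrix ensembles. {\it Ann. Probab.} {\bf 34}.
arXiv:math/0502400.

\bibitem{Rol} A. R\"ollin (2013). Stein's method in high dimensions with
applications. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 49}.
arXiv:1101.4454.

\bibitem{Stein} C. Stein (1972). A bound for the error in the normal
approximation to the distribution of a sum of dependent random variables.
{\it Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol. II, 583--602.

\end{thebibliography}

\end{document}
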